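\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Intermittency on an exclusion catalyst:\\
a short proof of the three-dimensional asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ solve the parabolic Anderson equation $\partial u/\partial t=\kappa\Delta u+\xi u$
on $\Z^3$, where $\xi$ is simple symmetric exclusion in equilibrium at density $\rho$.
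G\"artner, den Hollander and Maillard proved that, to leading order as $\kappa\to\infty$,
each annealed Lyapunov exponent of $u$ exceeds $\rho$ by $1/\kappa$ times the sum of a
\emph{Green} term and a \emph{polaron} term.

We give a short, self-contained proof of this theorem for all densities and all moments.
It works entirely with the Rayleigh--Ritz formula. The Green term comes from completing
a square. The polaron term comes from localizing finitely many averages of the catalyst,
which decouples the catalyst from the reactant. No large deviation principle and no
comparison with independent particles is needed.
\end{abstract}


\section{Introduction and main result}
\label{S1}

\subsection{Model}
\label{S1.1}

The \emph{parabolic Anderson model} on $\Z^3$ is the Cauchy problem
\begin{equation}\label{pam}
\frac{\partial u}{\partial t}(x,t)=\kappa\Delta u(x,t)+\xi_t(x)\,u(x,t),
\qquad u(\cdot,0)\equiv1,
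\end{equation}
with $\kappa>0$ and $\Delta h(x)=\sum_{y\colon|y-x|=1}[h(y)-h(x)]$. One thinks of $u$ as a
\emph{reactant} that diffuses and multiplies in the presence of a \emph{catalyst} $\xi$.
Here $\xi$ is \emph{simple symmetric exclusion}, the Markov process on
$\Omega=\{0,1\}^{\Z^3}$ whose generator is given on cylinder functions by
\begin{equation}\label{gen}
LF=\frac16\sum_b\,(T_bF-F).
\end{equation}
The sum runs over the bonds $b=(y,y+e_i)$, $y\in\Z^3$, $i=1,2,3$, and $T_bF(\eta)$ is the
value of $F$ after the states of $\eta$ at the two ends of $b$ have been exchanged. The process
starts from the Bernoulli product measure $\nu_\rho$, $\rho\in(0,1)$, which is reversible.
We write $\E_{\nu_\rho}$ for the corresponding expectation.

\subsection{Lyapunov exponents}
\label{S1.2}

The \emph{annealed Lyapunov exponents} are
\begin{equation}\label{lyap}
\lambda_p(\kappa,\rho)=\lim_{t\to\infty}\frac1{pt}\log\E_{\nu_\rho}\big(u(0,t)^p\big),
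\qquad p\in\N.
\end{equation}
Two constants govern their behavior for large $\kappa$. The first is $G$, the expected total
time that simple random walk on $\Z^3$ with jump rate $1$ spends at its starting point. The
second is the \emph{polaron} constant
\begin{equation}\label{P3}
\cP_3=\sup_{\substack{f\in H^1(\R^3)\\ \|f\|_2=1}}\big[D(f)-\|\nabla f\|_2^2\big],
\qquad
D(f)=\iint_{\R^3\times\R^3}dx\,dy\,\frac{f(x)^2f(y)^2}{4\pi|x-y|}.
\end{equation}

\begin{theorem}[G\"artner, den Hollander and Maillard \cite{GHM09}]\label{main}
For every $\rho\in(0,1)$ and $p\in\N$,
\begin{equation}\label{limit}
\lim_{\kappa\to\infty}\kappa\,[\lambda_p(\kappa,\rho)-\rho]
=\frac16\,\rho(1-\rho)\,G+[6\rho(1-\rho)p]^2\,\cP_3.
\end{equation}
\end{theorem}

Since the polaron term increases strictly with $p$, the theorem shows that the model is
intermittent for large $\kappa$ (see \cite{GHM09}, Section 1.3). The purpose of this paper is
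to give a simpler proof of \eqref{limit}.

\subsection{Earlier work}
\label{S1.3}

G\"artner and den Hollander \cite{GH06} found the analogue of \eqref{limit} for a catalyst made
of independent random walks. For exclusion, G\"artner, den Hollander and Maillard treated
$d\geq4$, where only the Green term is present, in \cite{GHM07}, and $d=3$ in \cite{GHM09}.
The latter is the only proof of Theorem~\ref{main} that we know of. It separates the two terms
by a change of measure and takes the Green term from \cite{GHM07}. It then bounds the polaron
term by freezing and defreezing the catalyst, comparing it with independent walks, changing
measure a second time, and applying a large deviation principle on a torus together with a
compactification lemma from \cite{GH06}.

From \cite{GHM07,GHM09} we keep the Rayleigh--Ritz formula, which we reprove, and the two
ingredients of our test function: a corrector built from a truncated Green function, and a
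tilted Bernoulli measure. No estimate from these papers is used.

Our upper bound is modelled on the work of Lieb and Thomas \cite{LT97}, who replaced the large
deviation analysis of the Fr\"ohlich polaron by Donsker and Varadhan \cite{DV83} with an operator
argument. They remove short wavelengths by the commutator method of Lieb and Yamazaki
\cite{LY58}, confine the particle with a sliding window, and reduce the field to finitely many
modes. Two changes are needed here. First, the short wavelengths are not negligible. They produce
the Green term, whose exact value must be extracted without using up the kinetic energy
(Lemmas~\ref{ibp} and~\ref{green}). Second, the catalyst is not a free Bose field, so in place of
coherent states we apply the sliding window once more, now to the modes (Lemma~\ref{loc}).
Localization of the field was used for the Fr\"ohlich polaron by Brooks and Seiringer \cite{BS22}.

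Three further devices are borrowed. Passing to the square root of a marginal density is the idea
of the Hoffmann-Ostenhof inequality \cite{HH77}. The use of transience in Lemma~\ref{mob} follows
an argument of Sethuraman, Varadhan and Yau \cite{SVY00}. Integration by parts along a bond is
standard in the theory of hydrodynamic limits (see Kipnis and Landim \cite{KL99}).

\subsection{Outline}
\label{S1.4}

In Section~\ref{S2} we express $\lambda_p$ through a quadratic form, split Theorem~\ref{main}
into a lower and an upper bound, and prove three preparatory lemmas. In Section~\ref{S3} we
obtain the lower bound from an explicit test function. In Section~\ref{S4} we prove the upper
bound. All $p\in\N$ are treated at once.


\section{Reduction to a quadratic form}
\label{S2}

Section~\ref{S2.1} contains the notation and the Rayleigh--Ritz formula,
Section~\ref{S2.2} the two propositions that make up Theorem~\ref{main}, and
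Section~\ref{S2.3} the lemmas on which their proofs rest.

\subsection{Key objects}
\label{S2.1}

Fix $\rho$ and $p$. The letter $C$ denotes finite constants that depend only on $\rho$ and $p$.
Put
\[
\chi=\rho(1-\rho),\qquad \sigma(y)=\eta(y)-\rho.
\]
For $h\colon\Z^3\to\R$ and $b=(y,y+e_i)$, let $\nabla_bh=\nabla_ih(y)=h(y+e_i)-h(y)$ and
$\|\nabla h\|_2^2=\sum_b(\nabla_bh)^2$. For functions on $\R^3$, $\nabla$ is the usual gradient.
We abbreviate $d_b=\nabla_b\eta\in\{-1,0,1\}$ and $\av{F}=\int F\,d\nu_\rho$.

A real function $F(\eta,x)$ on $\Omega\times(\Z^3)^p$ is called \emph{local} if it vanishes for
all but finitely many $x=(x_1,\dots,x_p)$ and each $F_x=F(\cdot,x)$ is a cylinder function. We
write $\|\cdot\|$ for the norm of $L^2(\nu_\rho)$, and also for that of
$L^2(\nu_\rho\otimes\text{counting measure})$, whose inner product is $(\cdot,\cdot)$. Define
\begin{equation}\label{forms}
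\cE(F)=\frac1{12}\sum_b\|F-T_bF\|^2,\qquad
\cK(F)=\sum_{j=1}^p\sum_{i=1}^3\|\nabla_{j,i}F\|^2,
\end{equation}
where $\nabla_{j,i}$ is $\nabla_i$ acting on $x_j$. The form $\cE$ is also used for functions of
$\eta$ alone, so that $\cE(F)=\sum_x\cE(F_x)$. Finally, let
\begin{equation}\label{Q}
Q(F)=(VF,F)-\kappa\cK(F)-\cE(F),\qquad V(\eta,x)=\sum_{j=1}^p\sigma(x_j).
\end{equation}

\begin{lemma}[\cite{GHM07}, Section 2.2]\label{RR}
The limit in \eqref{lyap} exists, and
\[
p\,[\lambda_p(\kappa,\rho)-\rho]=\sup\{Q(F)\colon F\text{ local},\ \|F\|=1\}.
\]
\end{lemma}

\begin{proof}
The operator $L$ is self-adjoint in $L^2(\nu_\rho)$, with the cylinder functions as a core
(Liggett \cite{Lig85}, Sections I.3 and IV.4). Hence $\cH=L+\kappa\sum_j\Delta_j+V$ is
self-adjoint, and the supremum above is the top $\mu$ of its spectrum. Let $X$ be the random walk
on $(\Z^3)^p$ with generator $\kappa\sum_j\Delta_j$, independent of $\xi$ and started at $x$. The
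Feynman--Kac formula and reversibility give
\[
M_t(x):=e^{-p\rho t}\,\E_{\nu_\rho}\Big(\prod_{j=1}^pu(x_j,t)\Big)
=\E_{\nu_\rho,x}\Big(\exp\Big[\int_0^tdr\,V(\xi_r,X_r)\Big]\Big).
\]
For a finite set $\Lambda$, the event $\{X_t\in\Lambda\}$ contributes
$(1_{\{x\}},e^{t\cH}1_\Lambda)\leq|\Lambda|^{1/2}e^{\mu t}$ to this expectation. For $x=0$ and
$\Lambda$ the centered box of radius $t^2$, the complementary event contributes a
superexponentially small amount. Thus $\limsup_{t\to\infty}t^{-1}\log M_t(0)\leq\mu$.

Conversely, $M_t(x)\leq M_t(0)$ by H\"older's inequality and translation invariance. If $F$ is
local, $\|F\|=1$, and $F_x=0$ for $x$ outside a finite set $\Lambda$, then Jensen's inequality for
the spectral measure of $F$ gives
$e^{tQ(F)}\leq(F,e^{t\cH}F)\leq\|F\|_\infty^2\,|\Lambda|\,M_t(0)$.
Thus $\liminf_{t\to\infty}t^{-1}\log M_t(0)\geq\mu$.
\end{proof}

\subsection{Key propositions}
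\label{S2.2}

Theorem~\ref{main} is the combination of the following two statements.

\begin{proposition}\label{lower}
$\displaystyle\liminf_{\kappa\to\infty}\kappa[\lambda_p(\kappa,\rho)-\rho]
\geq\tfrac16\chi G+(6\chi p)^2\cP_3$.
\end{proposition}

\begin{proposition}\label{upper}
For all large $\kappa$,
$\ \kappa[\lambda_p(\kappa,\rho)-\rho]\leq\tfrac16\chi G+(6\chi p)^2\cP_3+C\kappa^{-1/14}$.
\end{proposition}

The constant $\cP_3$ enters both proofs through the following standard facts. By the
Hardy--Littlewood--Sobolev and Sobolev inequalities, $D$ is continuous on $H^1(\R^3)$ and
$D(f)\leq C\|f\|_2^3\|\nabla f\|_2$. For $f\in H^1(\R^3)$ and $\gamma>0$, completing the square gives
\begin{equation}\label{dual}
\gamma D(f)=\sup_h\Big[\int_{\R^3}f^2h-\frac1{4\gamma}\|\nabla h\|_2^2\Big],
\end{equation}
where $h$ may range over either $C_c^\infty(\R^3)$ or $H^1(\R^3)$. The substitution
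$f\mapsto r^{3/2}f(r\,\cdot)$ multiplies $D(f)$ by $r$ and $\|\nabla f\|_2^2$ by $r^2$. Hence
$0<\cP_3<\infty$, and the choice $r=\gamma/\beta$ shows that
\begin{equation}\label{scal}
\sup_{\|f\|_2=1}\big[\gamma D(f)-\beta\|\nabla f\|_2^2\big]=\frac{\gamma^2}{\beta}\,\cP_3,
\qquad\beta,\gamma>0.
\end{equation}
As $D$ is quartic and $\cP_3>0$, the supremum over $\|f\|_2\leq1$ has the same value.

\subsection{Preparatory lemmas}
\label{S2.3}

For $n\in\N$, define the heat kernel and the truncated Green function of the lazy walk,
\begin{equation}\label{gk}
g_n=\big(I+\tfrac1{12}\Delta\big)^n\delta_0,\qquad
k_n=\tfrac1{12}\big(\delta_0+g_1+\dots+g_{n-1}\big).
\end{equation}
Both have finite support, $g_n$ is a probability vector, and $-\Delta k_n=\delta_0-g_n$.

\begin{lemma}\label{kern}
Every finitely supported $h\colon\Z^3\to\R$ satisfies
\begin{equation}\label{trans}
\|h\|_\infty^2\leq\tfrac16G\,\|\nabla h\|_2^2.
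\end{equation}
Moreover, $2k_n(0)-\|\nabla k_n\|_2^2\to\frac16G$ as $n\to\infty$, and
\[
\|\nabla k_n\|_2^2\leq\tfrac16G,\qquad\|k_n\|_2^2\leq Cn^{1/2},\qquad
\|g_n\|_2^2\leq Cn^{-3/2},\qquad\|\nabla g_n\|_2^2\leq Cn^{-5/2}.
\]
\end{lemma}

\begin{proof}
The Fourier symbol of $-\Delta$ is $\omega(\theta)=\sum_i2(1-\cos\theta_i)\in[0,12]$, which is
comparable to $|\theta|^2$ on $[-\pi,\pi]^3$. With respect to normalized Lebesgue measure on this
cube, $\int\omega^{-1}=\frac16G$. So \eqref{trans} is the Cauchy--Schwarz inequality
$(\int|\widehat h|)^2\leq\int\omega^{-1}\int\omega|\widehat h|^2$. Next,
\[
0\leq\widehat g_n=(1-\omega/12)^n\leq e^{-n\omega/12},\qquad
0\leq\widehat k_n=(1-\widehat g_n)/\omega\leq\min\{n,1/\omega\}.
\]
The four bounds follow from Parseval's identity, and
$2k_n(0)-\|\nabla k_n\|_2^2=\int(1-\widehat g_n^{\,2})/\omega\to\frac16G$.
\end{proof}

The next two lemmas contain all that the upper bound needs to know about exclusion. The first says
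that a density $F^2$ with small Dirichlet form leaves the mean of $d_b^2$ close to its equilibrium
value $\av{d_b^2}=2\chi$.

\begin{lemma}\label{mob}
For every cylinder function $F$ and every bond $b$,
\begin{equation}\label{mobeq}
\big|\av{d_b^2F^2}-2\chi\|F\|^2\big|\leq C\|F\|\sqrt{\cE(F)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_y$ be the orthogonal projection that integrates out $\eta(y)$. The function
$h(y)=\|F-\Pi_yF\|$ has finite support. If $b$ has ends $y$ and $z$, then $T_b\Pi_y=\Pi_zT_b$, so
$h(y)=\|(I-\Pi_z)T_bF\|$ and therefore $|h(y)-h(z)|\leq\|F-T_bF\|$. This holds for all bonds, so
\eqref{trans} gives $\|h\|_\infty^2\leq2G\,\cE(F)$.

Now let $\bar F=\Pi_y\Pi_zF$. Then $\|F-\bar F\|\leq h(y)+h(z)$, and
$\av{(d_b^2-2\chi)\bar F^2}=0$ by independence. Hence the left-hand side of \eqref{mobeq} is at most
$\av{|F^2-\bar F^2|}\leq2\|F\|\,\|F-\bar F\|\leq4\|F\|\,\|h\|_\infty$.
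\end{proof}

\begin{lemma}\label{ibp}
For every cylinder function $F$ and every bond $b$,
\begin{equation}\label{ibp0}
|\av{d_bF^2}|\leq\|d_bF\|\,\|F-T_bF\|.
\end{equation}
If $k\colon\Z^3\to\R$ has finite support and $W=\nabla_i(k*\sigma)(x)$ for some $x$ and $i$, then
\begin{align}
|\av{WF^2}|&\leq C\|k\|_2\,\|F\|\sqrt{\cE(F)},\label{ibp1}\\
\|WF\|&\leq\sqrt\chi\,\|\nabla_ik\|_2\,\|F\|+C\|k\|_2\sqrt{\cE(F)}.\label{ibp2}
\end{align}
\end{lemma}

\begin{proof}
The function $d_bF\,T_bF$ changes sign under $T_b$, so it has mean zero. Thus
$\av{d_bF^2}=\av{d_bF(F-T_bF)}$, which gives \eqref{ibp0}.

Put $w(y)=\nabla_ik(x-y)$. Put $v_b=k(x-y)$ for $b=(y,y+e_i)$, and $v_b=0$ for bonds in the other
two directions. Then $\sum_bv_b\nabla_bh=\sum_yw(y)h(y)$ for every $h$. Taking $h=\sigma$ and $h=w$,
we get
\[
W=\sum_bv_bd_b=\sum_yw(y)\sigma(y),\qquad\sum_bv_b\nabla_bw=\|w\|_2^2.
\]
The first formula for $W$, together with \eqref{ibp0} and Cauchy--Schwarz, gives \eqref{ibp1}.
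The second shows that $W-T_bW=d_b\nabla_bw$. Using once more that $d_bF\,T_bF$ changes sign under
$T_b$, we obtain
\begin{equation}\label{ibp3}
\av{d_bWF^2}=\av{d_bWF(F-T_bF)}+\tfrac12\,\nabla_bw\,\av{d_b^2F\,T_bF}.
\end{equation}
By \eqref{mobeq} and $\|F-T_bF\|^2\leq12\cE(F)$, the last average differs from $2\chi\|F\|^2$ by at
most $C\|F\|\sqrt{\cE(F)}$. Multiply \eqref{ibp3} by $v_b$ and sum over $b$. Since
$\|v\|_2=\|k\|_2$ and $\|\nabla w\|_2^2\leq12\|w\|_2^2$, this yields
\[
\|WF\|^2\leq C\|k\|_2\sqrt{\cE(F)}\,\|WF\|
+\chi\|w\|_2^2\|F\|^2+C\|k\|_2\|w\|_2\|F\|\sqrt{\cE(F)}.
\]
The last two terms add up to at most
$\big(\sqrt\chi\,\|w\|_2\|F\|+C\|k\|_2\sqrt{\cE(F)}\big)^2$. For nonnegative numbers,
$t^2\leq\alpha t+\beta^2$ implies $t\leq\alpha+\beta$. As $\|w\|_2=\|\nabla_ik\|_2$, we arrive at
\eqref{ibp2}.
\end{proof}


\section{Proof of Proposition~\ref{lower}: lower bound}
\label{S3}

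We define a test function in Section~\ref{S3.1} and evaluate $Q$ on it in Section~\ref{S3.2}.

\subsection{Choice of test function}
\label{S3.1}

Fix $f,h\in C_c^\infty(\R^3)$ with $\|f\|_2=1$, fix $n\in\N$, and write $k=k_n$. In this section
the error terms may depend on $f$, $h$ and $n$. For large $\kappa$, let $f_\kappa$ be the function
$f(\cdot/\kappa)$ normalized in $\ell^2(\Z^3)$, and let $\nu_\varrho$ be the product measure with
density profile
\[
\varrho(y)=\rho+\kappa^{-1}h(y/\kappa).
\]
Then $\Phi=(d\nu_\varrho/d\nu_\rho)^{1/2}$ is a cylinder function. Define
\begin{equation}\label{test}
F=\big(1+\kappa^{-1}\Psi\big)F_0,\qquad
F_0=\Phi(\eta)\prod_{j=1}^pf_\kappa(x_j),\qquad
\Psi=\sum_{j=1}^p(k*\sigma)(x_j).
\end{equation}
The function $F$ is local. Since $\|F_0\|=1$ and $\Psi$ is bounded, $\|F\|\to1$ as
$\kappa\to\infty$. Under the density $F_0^2$ the variables $\eta,x_1,\dots,x_p$ are independent,
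$\eta$ has law $\nu_\varrho$, and each $x_j$ has law $f_\kappa^2$. Uniformly in $y$ and $z$,
\begin{equation}\label{mom}
\int\sigma(y)\,d\nu_\varrho=\kappa^{-1}h(y/\kappa),\qquad
\int\sigma(y)\sigma(z)\,d\nu_\varrho=\chi1_{\{y=z\}}+O(\kappa^{-1}).
\end{equation}

\subsection{Computation of the quadratic form}
\label{S3.2}

We take the three terms of \eqref{Q} in turn.

\medskip\noindent
1.\ By \eqref{mom},
\begin{align*}
\kappa(VF,F)&=\kappa(VF_0,F_0)+2(V\Psi F_0,F_0)+O(\kappa^{-1})\\
&=p\sum_yf_\kappa(y)^2h(y/\kappa)+2\chi\sum_{j,l=1}^p\big(k(x_l-x_j)F_0,F_0\big)+O(\kappa^{-1}).
\end{align*}
The terms with $j\neq l$ are at most $\|k\|_1\|f_\kappa\|_\infty^2$, which tends to $0$. Hence
\begin{equation}\label{lb1}
\kappa(VF,F)\to p\int_{\R^3}f^2h+2p\chi k(0).
\end{equation}

\noindent
2.\ By the discrete product rule,
\[
\kappa\nabla_{j,i}F=\kappa\nabla_{j,i}F_0+(\nabla_ik*\sigma)(x_j)\,F_0+\Psi^+\nabla_{j,i}F_0,
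\]
where $\Psi^+$ is $\Psi$ with $x_j$ replaced by $x_j+e_i$. The squared norm of the first term tends
to $\|\partial_if\|_2^2$, and so the third term tends to $0$. By \eqref{mom}, the squared norm of the
second term tends to $\chi\|\nabla_ik\|_2^2$, and its inner product with the first is
$O(\kappa^{-1})$. Hence
\begin{equation}\label{lb2}
\kappa^2\cK(F)\to p\|\nabla f\|_2^2+p\chi\|\nabla k\|_2^2.
\end{equation}

\noindent
3.\ We have $T_bF-F=(1+\kappa^{-1}T_b\Psi)(T_bF_0-F_0)+\kappa^{-1}(T_b\Psi-\Psi)F_0$ and
$\sum_b(T_b\Psi-\Psi)^2\leq p^2\|\nabla k\|_2^2$. Therefore
$\sqrt{\cE(F)}\leq(1+O(\kappa^{-1}))\sqrt{\cE(\Phi)}+O(\kappa^{-1})$. For a bond $b$ with ends $y$
and $z$,
\[
\|\Phi-T_b\Phi\|^2
=2\Big(\sqrt{\varrho(y)(1-\varrho(z))}-\sqrt{\varrho(z)(1-\varrho(y))}\Big)^2
=\frac{2(\nabla_b\varrho)^2}{4\chi+O(\kappa^{-1})}.
\]
Since $\kappa\|\nabla\varrho\|_2^2\to\|\nabla h\|_2^2$, it follows that
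\begin{equation}\label{lb3}
\limsup_{\kappa\to\infty}\kappa\,\cE(F)\leq\frac1{24\chi}\|\nabla h\|_2^2.
\end{equation}

Put $\gamma=6\chi p$. Lemma~\ref{RR} and \eqref{lb1}--\eqref{lb3} give
\[
\liminf_{\kappa\to\infty}\kappa[\lambda_p(\kappa,\rho)-\rho]
\geq\chi\big[2k_n(0)-\|\nabla k_n\|_2^2\big]
+\int_{\R^3}f^2h-\frac1{4\gamma}\|\nabla h\|_2^2-\|\nabla f\|_2^2.
\]
Let $n\to\infty$ and use Lemma~\ref{kern}. Then optimize over $h$ by \eqref{dual}, and over $f$ by
\eqref{scal} and the density of $C_c^\infty(\R^3)$ in $H^1(\R^3)$. The result is
$\frac16\chi G+\gamma^2\cP_3$, which proves Proposition~\ref{lower}.\qed


\section{Proof of Proposition~\ref{upper}: upper bound}
\label{S4}

In Section~\ref{S4.1} we pass to a single walk, state four lemmas, and deduce
Proposition~\ref{upper} from them. The lemmas are proved in Sections~\ref{S4.2}--\ref{S4.5}.

\subsection{Reduction to four key lemmas}
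\label{S4.1}

We share the term $\cE$ equally among the $p$ walks. For local $F$ on $\Omega\times\Z^3$, let
\begin{equation}\label{q}
q(F)=\sum_x\av{\sigma(x)F_x^2}-\kappa\cK(F)-\frac1p\,\cE(F),
\end{equation}
where $\cK$ now involves one spatial variable. The form $Q$ is obtained by applying $q$ in the
variables $(\eta,x_j)$, summing over the other spatial variables, and summing over $j$. Hence
Lemma~\ref{RR} gives
\begin{equation}\label{one}
\lambda_p(\kappa,\rho)-\rho\leq\sup\{q(F)\colon F\text{ local},\ \|F\|=1\}.
\end{equation}
From now on $F$ is a local function on $\Omega\times\Z^3$ with $\|F\|=1$, and $\kappa$ is large.

We smooth the catalyst on a scale slightly below $\kappa$, and sample it on a still finer grid. Set
\[
\eps=\kappa^{-1/14},\qquad n=\lceil\eps^4\kappa^2\rceil,\qquad s=\lceil\eps^4\kappa\rceil,
\qquad g=g_n,\qquad k=k_n.
\]
By Lemma~\ref{kern},
\begin{equation}\label{sizes}
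\|k\|_2\leq C\eps\kappa^{1/2},\qquad s\|g\|_2\leq C\eps\kappa^{-1/2},\qquad
\|\nabla g\|_2^2\leq C\eps^{-10}\kappa^{-5}.
\end{equation}
Let $U_x=(g*\sigma)(x)$, and let $[x]\in s\Z^3$ be obtained by rounding each coordinate of $x$ down
to a multiple of $s$. We call $F$ \emph{localized} if, for every $x$ with $F_x\not\equiv0$, the
oscillation of $U_{[x]}$ on the set $\{\eta\colon F(\eta,\cdot)\not\equiv0\}$ is at most
$\pi\eps/\kappa$.

The density $F^2$ has a walk profile $f^2$ and a catalyst profile $m$, given by
\[
f(x)=\|F_x\|,\qquad m(y)=\sum_x\av{\sigma(y)F_x^2}.
\]
Both have finite support, and $\|f\|_2=1$. We measure the two energies by
\[
A=\kappa\|\nabla f\|_2,\qquad B=\sqrt{\kappa\,\cE(F)}.
\]

\begin{lemma}\label{loc}
For every $F$ there is a localized $F'$ with $q(F')\geq q(F)-C\eps/\kappa$.
\end{lemma}

\begin{lemma}\label{green}
For every $F$,
\begin{equation}\label{greeneq}
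\kappa\sum_x\av{(\sigma(x)-U_x)F_x^2}-\kappa^2\cK(F)
\leq\tfrac16\chi G-A^2+C\eps\,(1+A^2+B^2).
\end{equation}
\end{lemma}

\begin{lemma}\label{dec}
For every localized $F$,
\begin{align}
\kappa\|\nabla m\|_2^2&\leq12B^2\min\big\{1,\,2\chi+C\kappa^{-1/2}B\big\},\label{dec1}\\
\kappa\sum_x\av{U_xF_x^2}&\leq\kappa\sum_xf(x)^2\,(g*m)(x)+C\eps\,(1+B).\label{dec2}
\end{align}
\end{lemma}

\begin{lemma}\label{cont}
For all finitely supported $f,h\colon\Z^3\to\R$ with $\|f\|_2=1$, and all $\beta,\gamma>0$,
\begin{equation}\label{conteq}
\sum_xf(x)^2h(x)\leq\frac{\gamma^2}{\beta}\,\cP_3+\beta\|\nabla f\|_2^2
+\frac1{4\gamma}\|\nabla h\|_2^2+C\|\nabla f\|_2\|\nabla h\|_2.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{upper}]
By \eqref{one} and Lemma~\ref{loc}, it suffices to bound $\kappa q(F)$ for localized $F$ with
$q(F)\geq0$. Add \eqref{greeneq} and \eqref{dec2}, and apply \eqref{conteq} to $h=g*m$. We have
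$\|\nabla h\|_2\leq\|\nabla m\|_2$ because $g$ is a probability vector. By \eqref{dec1}, therefore,
$\kappa\|\nabla f\|_2\|\nabla h\|_2\leq C\kappa^{-1/2}AB\leq C\eps(A^2+B^2)$. So there is a constant
$C_1$, independent of $\beta$ and $\gamma$, such that
\[
\kappa q(F)\leq\tfrac16\chi G+\frac\kappa\beta\,\gamma^2\cP_3-\Big(1-\frac\beta\kappa\Big)A^2
+\frac{\kappa}{4\gamma}\|\nabla m\|_2^2-\frac{B^2}p+C_1\eps\,(1+A^2+B^2).
\]
The choice $\beta=(1-C_1\eps)\kappa$ removes $A$. For $0<\gamma\leq6p$ we are left with
\begin{equation}\label{final}
\kappa q(F)\leq\tfrac16\chi G+\gamma^2\cP_3
+\Big[\frac{\kappa}{4\gamma}\|\nabla m\|_2^2-\frac{B^2}p\Big]+C\eps\,(1+B^2).
\end{equation}
First take $\gamma=6p$. By \eqref{dec1} the bracket is at most $-B^2/(2p)$, so $q(F)\geq0$ forces
$B\leq C$ for large $\kappa$. Next take $\gamma=6\chi p$. By \eqref{dec1} the bracket is now at most
$C\kappa^{-1/2}B^3\leq C\eps$. Hence $\kappa q(F)\leq\frac16\chi G+(6\chi p)^2\cP_3+C\eps$.
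\end{proof}

\subsection{Localization: proof of Lemma~\ref{loc}}
\label{S4.2}

Write $\zeta=(\eta,x)$, and let $c(\zeta,\zeta')$ be the jump rates of $\kappa\Delta+p^{-1}L$. Then
$\kappa\cK(F)+p^{-1}\cE(F)$ is the integral over $\zeta$ of
$\frac12\sum_{\zeta'}c(\zeta,\zeta')[F(\zeta')-F(\zeta)]^2$. Let $\phi(\zeta)$ be a real function
that depends on finitely many coordinates of $\eta$, and put
\[
\Gamma(\phi)=\sup_\zeta\sum_{\zeta'}c(\zeta,\zeta')\,[\phi(\zeta')-\phi(\zeta)]^2.
\]
We claim that, at a cost of at most $\frac12\Gamma(\phi)$ in $q$, we may replace $F$ by a normalized
local function whose support lies in that of $F$ and on whose support $\phi$ has oscillation at most
$\pi$.

To see this, let $\tau(t)=\sqrt{2/\pi}\,\cos(t)\,1_{\{|t|\leq\pi/2\}}$, so that
$\|\tau\|_2=\|\tau'\|_2=1$, and put $F^t=\tau(\phi-t)F$. Then $\int_\R dt\,(F^t)^2=F^2$, and
\begin{align*}
\int_\R dt\,\big[F^t(\zeta')-F^t(\zeta)\big]^2-\big[F(\zeta')-F(\zeta)\big]^2
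&=F(\zeta)F(\zeta')\int_\R dt\,\big[\tau(\phi(\zeta')-t)-\tau(\phi(\zeta)-t)\big]^2\\
&\leq\tfrac12\big[F(\zeta)^2+F(\zeta')^2\big]\,\big[\phi(\zeta')-\phi(\zeta)\big]^2.
\end{align*}
Summing against the rates, integrating over $\zeta$ and using reversibility, we get
\[
\int_\R dt\,q(F^t)\geq q(F)-\tfrac12\Gamma(\phi)
=\big[q(F)-\tfrac12\Gamma(\phi)\big]\int_\R dt\,\|F^t\|^2.
\]
So there is a $t$ such that $F^t\not\equiv0$ and $q(F^t/\|F^t\|)\geq q(F)-\frac12\Gamma(\phi)$. This
proves the claim.

Apply the claim in succession to the three coordinates of $\eps x/\kappa$, for each of which
$\Gamma=2\eps^2/\kappa$. This confines $x$ to a cube of side $\pi\kappa/\eps$, on which $[x]$ takes
at most $C\eps^{-15}$ values $z$. Then apply it in succession to $\phi=\kappa U_z/\eps$ for each of
these $z$. By \eqref{sizes},
\[
\Gamma(\kappa U_z/\eps)\leq\kappa^2\eps^{-2}\|\nabla g\|_2^2\leq C\eps^{-12}\kappa^{-3}.
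\]
Since the support only shrinks, the final function is localized. The total cost is at most
$3\eps^2/\kappa+C\eps^{-27}\kappa^{-3}\leq C\eps/\kappa$.\qed

\subsection{The Green term: proof of Lemma~\ref{green}}
\label{S4.3}

For a bond $b=(x,x')$, put
\[
W_b=\nabla_b(k*\sigma),\qquad R_b=F_{x'}-F_x,\qquad S_b=\tfrac12(F_x+F_{x'}).
\]
We have $\sigma(x)-U_x=-\Delta(k*\sigma)(x)$ and $F_{x'}^2-F_x^2=2R_bS_b$. After a summation by
parts, the left-hand side of \eqref{greeneq} becomes
\begin{equation}\label{square}
\sum_b\big[2\kappa\av{W_bR_bS_b}-\kappa^2\|R_b\|^2\big]
=\sum_b\|W_bS_b\|^2-\sum_b\|\kappa R_b-W_bS_b\|^2=:Y^2-Z^2,
\end{equation}
with $Y,Z\geq0$. By convexity, the sums of $\|S_b\|^2$ and of $\cE(S_b)$ over the bonds in any one
direction are at most $1$ and $\cE(F)$, respectively. Also, $\|k\|_2\sqrt{\cE(F)}\leq C\eps B$ by
\eqref{sizes}. So \eqref{ibp2}, Minkowski's inequality and Lemma~\ref{kern} give
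\begin{equation}\label{Y}
Y\leq\sqrt\chi\,\|\nabla k\|_2+C\eps B\leq\sqrt{\chi G/6}+C\eps B.
\end{equation}

It remains to show that $Z$ still controls the kinetic energy of $f$. Since
$\|S_b\|\leq\frac12[f(x)+f(x')]$, we have
\[
\kappa|\nabla_bf|\,\|S_b\|\leq\frac\kappa2\,\big|f(x')^2-f(x)^2\big|=|\av{\kappa R_bS_b}|
\leq\|\kappa R_b-W_bS_b\|\,\|S_b\|+|\av{W_bS_b^2}|.
\]
Bound the last term by \eqref{ibp1} and divide by $\|S_b\|$, to get
\[
\kappa|\nabla_bf|\leq\|\kappa R_b-W_bS_b\|+C\|k\|_2\sqrt{\cE(S_b)}.
\]
This also holds when $S_b=0$, because then $\nabla_bf=0$. Minkowski's inequality now gives
$A\leq Z+C\eps B$, whence $Z^2\geq A^2-2C\eps AB$. Inserting this and \eqref{Y} into
\eqref{square}, we obtain \eqref{greeneq}.\qed

\subsection{Decoupling: proof of Lemma~\ref{dec}}
\label{S4.4}

We have $\nabla_bm=\sum_x\av{d_bF_x^2}$. By \eqref{ibp0} and Cauchy--Schwarz,
\[
(\nabla_bm)^2\leq\|F-T_bF\|^2\sum_x\av{d_b^2F_x^2}.
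\]
The last sum is at most $1$. By \eqref{mobeq} and Cauchy--Schwarz, it is also at most
$2\chi+C\sqrt{\cE(F)}$. Summation over $b$ gives \eqref{dec1}.

To prove \eqref{dec2}, put $h=g*m$ and write
\[
U_x-h(x)=\big(U_x-U_{[x]}\big)+\big(U_{[x]}-h([x])\big)+\big(h([x])-h(x)\big).
\]
Note that $h(z)=\sum_x\av{U_zF_x^2}$ is the mean of $U_z$ under $F^2$. As $F$ is localized, the
middle term is therefore at most $\pi\eps/\kappa$ wherever $F\neq0$. For the other two terms, join
$x$ to $[x]$ by a path of at most $3s$ bonds. Applying \eqref{ibp1} with kernel $g$ to each bond of
this path, we get
\[
\sum_x\big|\av{(U_x-U_{[x]})F_x^2}\big|\leq Cs\|g\|_2\sum_xf(x)\sqrt{\cE(F_x)}
\leq Cs\|g\|_2\sqrt{\cE(F)}.
\]
Likewise, $|\nabla_bh|\leq\|g\|_2\|\nabla m\|_2$ for every $b$, so \eqref{dec1} gives
$|h([x])-h(x)|\leq Cs\|g\|_2\sqrt{\cE(F)}$. By \eqref{sizes}, both bounds are at most
$C\eps B/\kappa$. This proves \eqref{dec2}.\qed

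\subsection{The polaron term: proof of Lemma~\ref{cont}}
\label{S4.5}

For finitely supported $v\colon\Z^3\to\R$, define the piecewise constant and the multilinear
extension to $\R^3$,
\[
\bar v(y)=v(\lfloor y\rfloor),\qquad\tilde v(y)=\int_{[0,1]^3}dz\,\bar v(y+z).
\]
The function $\tilde v$ is an average of translates of $\bar v$, and $\partial_i\tilde v$ is an
average of translates of $\overline{\nabla_iv}$. Moreover,
$\|\bar v(\cdot+z)-\bar v\|_2\leq\sum_i\|\nabla_iv\|_2$ for $z\in[0,1]^3$. Hence
\[
\|\tilde v\|_2\leq\|v\|_2,\qquad\|\tilde v\|_\infty\leq\|v\|_\infty,\qquad
\|\nabla\tilde v\|_2\leq\|\nabla v\|_2,\qquad\|\tilde v-\bar v\|_2\leq\sqrt3\,\|\nabla v\|_2.
\]
Using these bounds, $\|f\|_2=1$ and \eqref{trans}, we find that
\begin{align*}
\sum_xf(x)^2h(x)-\int_{\R^3}\tilde f^2\tilde h
&=\int_{\R^3}\bar f^2(\bar h-\tilde h)+\int_{\R^3}(\bar f^2-\tilde f^2)\,\tilde h\\
&\leq\|f\|_\infty\|\bar h-\tilde h\|_2+2\|h\|_\infty\|\bar f-\tilde f\|_2
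\leq C\|\nabla f\|_2\|\nabla h\|_2.
\end{align*}
Finally, $\|\tilde f\|_2\leq1$, so \eqref{dual} and \eqref{scal} give
\[
\int_{\R^3}\tilde f^2\tilde h\leq\gamma D(\tilde f)+\frac1{4\gamma}\|\nabla\tilde h\|_2^2
\leq\frac{\gamma^2}{\beta}\,\cP_3+\beta\|\nabla f\|_2^2+\frac1{4\gamma}\|\nabla h\|_2^2.
\]
Adding the last two displays yields \eqref{conteq}. This completes the proof of
Proposition~\ref{upper} and of Theorem~\ref{main}.\qed


\end{document}
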